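# Duality for non-convex polynomial degrees: extremal functions, a Bernstein–Walsh theorem, and Fekete points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pluripotential theory for polynomials with exponents in $nC$ has depended on convexity of $C$, which makes these spaces multiplicative. We develop the theory when the *complement* of $C$ is convex, as it is for the $\ell^p$ balls with $p<1$. On every nonpluripolar convex compact set in $\mathbb C^d$ we prove convergence of the Siciak functions with a formula for the limit, a necessary and sufficient Bernstein–Walsh theorem, existence of the transfinite diameter, and equidistribution of Fekete points. The first two results hold on all nonpluripolar $\mathbb C$-convex compact sets. We also answer the four questions of Levenberg and Wielonsky.

## 1. Introduction

For compact $C\subset\mathbb R_+^d$, let $P_n=\operatorname{Poly}(nC)$ be the span of the monomials $z^\alpha$ with $\alpha\in nC\cap\mathbb N^d$, and let $N_n=\dim P_n$. For compact $K\subset\mathbb C^d$ and continuous $f$ on $K$, put
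$$\Phi_n(z)=\sup\{|q(z)|:q\in P_n,\ \|q\|_K\le1\},\qquad V_{C,K}=\limsup_n\tfrac1n\log\Phi_n,$$
$$\rho_C(f)=\limsup_n\Big(\inf_{q\in P_n}\|f-q\|_K\Big)^{1/n}.$$
We write $\Sigma$ for the unit simplex, $V_K=V_{\Sigma,K}$, $|\alpha|=\sum\alpha_j$ and $z\cdot\zeta=\sum z_j\zeta_j$.

### Previous results

For convex $C$ there are three basic theorems.

1. The functions $\frac1n\log\Phi_n$ converge to a plurisubharmonic (psh) envelope. This is due to Siciak and Zaharjuta for $\Sigma$; see [B, BHLP] in general.
2. The rate $\rho_C(f)$ is determined by holomorphic extension of $f$ to sublevel sets of $V_{C,K}$. This is the Bernstein–Walsh–Siciak theorem, extended in [BL].
3. The transfinite diameter exists [Z] and Fekete points equidistribute [BBW]; see [BBL] for convex bodies.

The later work of Magnússon, Sigurðardóttir, Sigurðsson and Snorrason also treats convex $C$. All these results use $P_nP_m\subset P_{n+m}$.

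That inclusion fails for the sparse spaces given by
$$C_p=\{\alpha\in\mathbb R_+^d:\alpha_1^p+\dots+\alpha_d^p\le1\},\qquad 0<p<1.$$
Levenberg and Wielonsky [LW] began the non-convex theory. For $C_p$ they proved convergence of $\frac1n\log\Phi_n$ when $K$ is a product of planar sets. They showed that statement 2 fails and computed $\rho_C$ for two special families of functions. Their one-sided Bernstein–Walsh theorem and their theorems on random zeros assume convergence. I know of no later analogue of statements 1–3 for non-convex $C$ beyond product and Reinhardt sets, where explicit bases are available. I have not been able to search the literature.

### New results

Call $C$ a **concave body** if $C=\{\alpha\in\mathbb R^d_+:\nu(\alpha)\le1\}$, where $\nu$ is continuous, concave, positively homogeneous of degree one, and positive away from $0$. Examples are the $C_p$, their weighted versions, and the hyperbolic regions $\{\prod(1+\alpha_j)\le R\}$ with $R>1$. We have
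$$\nu(\alpha+\beta)\ge\nu(\alpha)+\nu(\beta).\tag{1}$$
In particular $\nu$ increases in each variable, so $P_n$ is translation invariant.

A compact set $K$ is **$\mathbb C$-convex** if $K\cap\ell$ and $\ell\setminus K$ are connected for every complex line $\ell$. Every convex body in $\mathbb R^d$ or $\mathbb C^d$ is $\mathbb C$-convex and nonpluripolar.

*In Theorems A–C and Sections 2–5, $C$ is a concave body and $K$ is a nonpluripolar $\mathbb C$-convex compact set.* After a translation we assume $0\in K$.

For a set $E\ni0$, let $E^*=\{\zeta:z\cdot\zeta\ne1\text{ for all }z\in E\}$. Put $\Omega=K^*$. On the unit polydisc $\mathbb D^d$ define
$$\psi(\zeta)=\max_{\nu(\alpha)=1}\sum_j\alpha_j\log|\zeta_j|\qquad(0\log0=0).$$
The **dual Green function** is
$$g=\sup\{u\in PSH(\Omega):u\le0,\ u\le\psi+O(1)\text{ near }0\}.\tag{2}$$
For $0<r<1$, write $\Omega(r)=\{\zeta\in\Omega:g(\zeta)<\log r\}$.

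**Theorem A (extremal function).** The functions $\frac1n\log\Phi_n$ converge locally uniformly on $\mathbb C^d$. The limit is continuous and equals
$$V_{C,K}(z)=\sup\{-g(\zeta):\zeta\in\Omega,\ z\cdot\zeta=1\},$$
where the supremum of the empty set is $0$.

**Theorem B (Bernstein–Walsh theorem).**

(a) Let $f$ be continuous on $K$ and let $0<r<1$. Then $\rho_C(f)<r$ if and only if there is a complex measure $\sigma$ with compact support in $\Omega(r)$ such that
$$f(z)=\int\frac{d\sigma(\zeta)}{1-z\cdot\zeta},\qquad z\in K.$$

(b) For $\zeta\in\Omega$, the function $f(z)=(1-z\cdot\zeta)^{-1}$ has $\rho_C(f)=e^{g(\zeta)}$.

(c) For every convex open set $D\supset K$,
$$\max_{f\in\mathcal O(D)}\rho_C(f)=\max_{D^*}e^g.$$

For $x=(x_1,\dots,x_{N_n})\in K^{N_n}$, let $\Delta_n(x)=\det(x_i^\alpha)$ be the Vandermonde determinant of $P_n$. A probability measure $\tau$ on $K$ is *Bernstein–Markov* if $\|q\|_K\le e^{o(n)}\|q\|_{L^2(\tau)}$ uniformly for $q\in P_n$. Put $S_n^\tau=\sum|q_i|^2$, where $(q_i)$ is an $L^2(\tau)$-orthonormal basis of $P_n$.

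**Theorem C (transfinite diameter and Fekete points).** Suppose $K$ is convex. Then the finite limit
$$\mathcal L=\lim_n\frac1{nN_n}\log\max_{K^{N_n}}|\Delta_n|$$
exists. There is a probability measure $\mu_{C,K}$ on $K$ with the following properties.

(a) If $x^{(n)}\in K^{N_n}$ and $\frac1{nN_n}\log|\Delta_n(x^{(n)})|\to\mathcal L$, then $N_n^{-1}\sum_i\delta_{x_i^{(n)}}\to\mu_{C,K}$ weakly. In particular this holds for Fekete points.

(b) For every Bernstein–Markov measure $\tau$, we have $N_n^{-1}S_n^\tau\,\tau\to\mu_{C,K}$ weakly.

Let $\mathbb B$ be the closed Euclidean unit ball of $\mathbb C^d$, $d\ge2$. The next theorem answers the four questions of [LW, §5], in their order.

**Theorem D.** Let $0<p<1$.

1. The identity $V_{C,K}=\sup\{\log|q|/\deg_Cq:\|q\|_K\le1\}$, where $\deg_Cq=\min\{n:q\in P_n\}$, fails for $C_p$ and $\mathbb B$.
2. For a general non-convex body, $\frac1n\log\Phi_n$ can diverge on an open set, even when $C$ is a polygon and $K$ is a bidisc.
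3. The functions $V_{C_p,\mathbb B}$ are pairwise distinct.
4. In $\mathbb C^2$, let $T$ range over the triangles bounded by the axes and a tangent line to the curved boundary of $C_p$. The identity $V_{C_p,K}=\sup_TV_{T,K}$ holds for $K=\mathbb B$, but fails for some ellipsoid.

Part 2 shows that Theorem A needs a geometric hypothesis on $C$. I do not settle whether convergence holds for concave $C$ and arbitrary regular $K$.

### Method and credit

The spaces $P_n$ do not multiply, but their annihilators do. The Fantappiè and Laplace transforms turn them into a graded family of ideals.

For $C=\Sigma$, the formula in Theorem A is a form of Lempert's duality [L]. Green functions with singularities such as $\psi$ go back to Zaharjuta and to Lelong–Rashkovskii [LR]. Section 5 adapts the subadditivity method of [Z, W], the variational argument of [BBW], and a finite-rank estimate of the kind used in [BO].

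Below, $M$ denotes constants independent of $n$. For standard pluripotential theory see [Kl].

## 2. Preliminaries

Fix an integer $b$ with $C\subset b\Sigma$. The classical Bernstein–Walsh inequality gives
$$|q(z)|\le\|q\|_K\,e^{bnV_K(z)}\qquad(\deg q\le bn).\tag{3}$$

**Lemma 1.** $V_K$ is continuous, and the functions $\frac1n\log\Phi_n$ are equicontinuous.

*Proof.* Let $V_K^*$ be the upper semicontinuous regularization of $V_K$. By the theorems of Bedford–Taylor and Josefson, $K\cap\{V_K^*>0\}\subset\{u=-\infty\}$ for some psh $u\not\equiv-\infty$ on $\mathbb C^d$.

Given $x\in K$, choose $y\in K\setminus\{x\}$ with $u(y)>-\infty$, and let $\ell$ be the complex line through $x$ and $y$. Then $V_K^*|_\ell$ has logarithmic growth and vanishes on the nondegenerate continuum $K\cap\ell$ outside a polar set. It is therefore bounded by the Green function of that continuum, which vanishes at $x$. Hence $V_K^*=0$ on $K$, which implies that $V_K$ is continuous.

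Put $\omega(\delta)=\sup\{V_K(z):\operatorname{dist}(z,K)\le\delta\}$, so that $\omega(\delta)\to0$ as $\delta\to0$. Translation invariance of $P_n$ and (3) give $\Phi_n(z+h)\le e^{bn\omega(|h|)}\Phi_n(z)$. ∎

### The Fantappiè transform

Let
$$k(z,\zeta)=\frac1{1-z\cdot\zeta}=\sum_\alpha\frac{|\alpha|!}{\alpha!}z^\alpha\zeta^\alpha,$$
where the expansion holds for small $\zeta$. Let $\mathcal O'(K)$ be the strong dual of the space of holomorphic germs on $K$. For $T\in\mathcal O'(K)$, for example a measure on $K$, put $\mathcal FT(\zeta)=T(k(\cdot,\zeta))$.

We use the following published theorem. It is due to Martineau and Aizenberg for convex sets and to Znamenskiĭ in general; see [APS, Chapters 2–3].

**Duality theorem.** *If $K\ni0$ is compact and $\mathbb C$-convex, then $K^*$ is a connected open set and $\mathcal F:\mathcal O'(K)\to\mathcal O(K^*)$ is an isomorphism of Fréchet spaces.*

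Thus for every bounded open $U\supset K$ there are a compact set $L\subset\Omega$ and a constant $M$ such that
$$|T(f)|\le M\|f\|_U\|\mathcal FT\|_L\qquad(T\in\mathcal O'(K),\ f\in\mathcal O(U)\text{ bounded}).\tag{4}$$
The domain $\Omega$ is pseudoconvex, because its complement is a union of complex hyperplanes.

For a polynomial $q=\sum q_\alpha z^\alpha$ and a germ $F=\sum F_\alpha\zeta^\alpha$ at $0$, define
$$\langle q,F\rangle=\sum_\alpha\frac{\alpha!}{|\alpha|!}q_\alpha F_\alpha.$$
Then $\langle q,\mathcal FT\rangle=T(q)$, and $\langle q,k(z,\cdot)\rangle=q(z)$ for every $z\in\mathbb C^d$. By (4) and surjectivity of $\mathcal F$,
$$|\langle q,F\rangle|\le M\|q\|_U\|F\|_L\qquad(F\in\mathcal O(\Omega)).\tag{5}$$
The annihilator of $P_n$ under this pairing is
$$I_n=\{F:F_\alpha=0\text{ whenever }\nu(\alpha)\le n\}.$$
By (1), **$I_n$ is an ideal and $I_nI_m\subset I_{n+m}$.**

### The singularity

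The function $e^\psi$ is lower semicontinuous, being a supremum of continuous functions. It is upper semicontinuous, being the maximum of the jointly upper semicontinuous function $\prod|\zeta_j|^{\alpha_j}$ over a compact set of $\alpha$. So $e^\psi$ is continuous and $\psi$ is psh. Also $\psi=-\infty$ only at $0$, and $\psi(c\zeta)=\psi(\zeta)+O(1)$ near $0$ for fixed $c>0$.

When $|\zeta_j|=e^{-x_j}$ we have $\psi(\zeta)=-h(x)$, where $h(x)=\min_{\nu(\alpha)=1}\alpha\cdot x$.

**Lemma 2.**

(a) If $u\le0$ is psh on $r\mathbb D^d$ and $u\le\psi+O(1)$ near $0$, then $u(\zeta)\le\psi(\zeta/r)$.

(b) If $F\in I_n$, then $\log|F|\le n\psi+O(1)$ near $0$.

(c) Given $\varepsilon>0$, there is $n_0$ such that, for $n\ge n_0$, every germ $F$ with $|F|^2e^{-2(1+\varepsilon)n\psi}$ integrable near $0$ belongs to $I_n$.

*Proof.* (a) Assume $u\not\equiv-\infty$. The function $m(x)=\max\{u(\zeta):|\zeta_j|\le re^{-x_j}\}$ is convex on $(0,\infty)^d$. For fixed $x$, the convex function $s\mapsto m(sx)+sh(x)$ is bounded above as $s\to\infty$, so it is nonincreasing. Its upper limit as $s\to0$ is at most $0$. Hence $m(x)\le-h(x)$. Continuity of $e^\psi$ covers points with a zero coordinate.

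(b) Choose $r$ with $\sum|F_\alpha|r^{|\alpha|}<\infty$. On $r\mathbb D^d$, every monomial occurring in $F$ satisfies $|(\zeta/r)^\alpha|\le e^{\nu(\alpha)\psi(\zeta/r)}\le e^{n\psi(\zeta/r)}$.

(c) Put $m=(1+\varepsilon)n$ and $\mathbf 1=(1,\dots,1)$. Suppose $F_\alpha\ne0$. Parseval's identity on tori shows that
$$\exp\big(2mh(x)-2(\alpha+\mathbf 1)\cdot x\big)\tag{6}$$
is integrable on a translate of $\mathbb R_+^d$.

Suppose $\nu(\alpha+\mathbf 1)<m$. Separate $(\alpha+\mathbf 1)/m$ from the closed convex set $\{\nu\ge1\}$. That set is stable under adding $\mathbb R_+^d$, so we obtain a nonzero $y\in\mathbb R_+^d$ with $(\alpha+\mathbf 1)\cdot y<mh(y)$. Since $h$ is homogeneous and Lipschitz, (6) is bounded below by a positive constant on a half-infinite tube in direction $y$. This contradicts integrability.

Thus $\nu(\alpha/n+\mathbf 1/n)\ge1+\varepsilon$. By uniform continuity of $\nu$ on compact sets, this excludes $\alpha/n\in C$ once $n\ge n_0(\varepsilon)$. ∎

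## 3. The dual Green function

Exhaust $\Omega$ by domains $0\in\Omega_1\Subset\Omega_2\Subset\cdots$. Define $g_j$ by (2) with $\Omega_j$ in place of $\Omega$. For now, allow the constant $-\infty$ as a competitor in (2).

By Lemma 2(a), all competitors are at most $\psi(\zeta/r_0)$ on a fixed polydisc $r_0\mathbb D^d\subset\Omega_1$. The upper regularization of $g_j$ is therefore a competitor, so $g_j$ is psh. The decreasing limit of the $g_j$ is a competitor on $\Omega$ and is at least $g$. Hence
$$g_j\downarrow g,\qquad g\le\psi+O(1)\text{ near }0.$$
Lemma 2(b) gives, for $n\ge1$,
$$|F|\le\|F\|_{\Omega_j}\,e^{ng_j}\quad\text{on }\Omega_j\qquad(F\in\mathcal O(\Omega)\cap I_n).\tag{7}$$

**Proposition 3.** If $\zeta\in\Omega$ and $z\cdot\zeta=1$, then
$$-g(\zeta)\le\liminf_n\tfrac1n\log\Phi_n(z)\le bV_K(z).$$

*Proof.* By Hahn–Banach there is a measure $\mu$ on $K$ with $\|\mu\|=\Phi_n(z)$ and $\int q\,d\mu=q(z)$ for all $q\in P_n$. Thus $k(z,\cdot)-\mathcal F\mu\in I_n$. Since $I_n$ is an ideal,
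$$G(\eta)=1-(1-z\cdot\eta)\mathcal F\mu(\eta)$$
belongs to $\mathcal O(\Omega)\cap I_n$. We have $G(\zeta)=1$. Since $\Phi_n\ge1$, we also have $\|G\|_{\Omega_j}\le M_{j,z}\Phi_n(z)$.

For $\Omega_j\ni\zeta$, (7) gives $1\le M_{j,z}\Phi_n(z)e^{ng_j(\zeta)}$. Let $n\to\infty$ and then $j\to\infty$. The second inequality follows from (3). ∎

**Proposition 4.** The function $g$ is negative and psh, $e^g$ is continuous, and $\{g\le\log r\}$ is compact in $\Omega$ for $0<r<1$.

*Proof.* For $\zeta\ne0$, the distance from $K$ to the hyperplane $\{z:z\cdot\zeta=1\}$ is
$$\delta(\zeta)=\min_{z\in K}|1-z\cdot\zeta|/|\zeta|\le1/|\zeta|.$$
Proposition 3 gives $g\ge-b\,\omega(\delta)$. So $g$ is locally bounded on $\Omega\setminus\{0\}$, and $g(\zeta)\to0$ as $\zeta$ leaves the compact subsets of $\Omega$. The maximum principle gives $g<0$. Since $g\to-\infty$ at $0$, it remains to prove continuity away from $0$.

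Fix $\varepsilon>0$. Take any $j$ so large that $g>-\varepsilon$ outside a compact subset of $\Omega_j$. Let $w(\zeta)=\psi(\zeta/R)$, where $\Omega_j\subset R\mathbb D^d$. For a small closed ball $B\subset\Omega_j$ centred at $0$, we have $(1+\varepsilon)g<w$ on $B\setminus\{0\}$.

The standard mollifications of $g$ decrease to $g$. By compactness, one of them, $\tilde g$, is defined on $\Omega_j$ and satisfies $(1+\varepsilon)\tilde g<w$ near $\partial B$. Define
$$u=w\ \text{ on }B,\qquad u=\max\{w,(1+\varepsilon)\tilde g\}\ \text{ on }\Omega_j\setminus B.$$
Then $u$ is psh, nonpositive, continuous away from $0$, and at least $(1+\varepsilon)g$. The function $\max\{g,u-\varepsilon\}$, extended by $g$ outside $\Omega_j$, is a competitor in (2). Therefore
$$(1+\varepsilon)g\le u\le g+\varepsilon\quad\text{on }\Omega_j.$$
Thus $g$ is a locally uniform limit of continuous functions on $\Omega\setminus\{0\}$. ∎

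**Lemma 5.** For every compact $L\subset\Omega(r)$ there are $s<r$ and $M$ such that
$$\|\mathcal F\mu\|_L\le Ms^n\|\mu\|$$
for all $n\ge1$ and all measures $\mu$ on $K$ annihilating $P_n$.

*Proof.* The increasing open sets $\{g_j<\log r\}$ cover $L$, so $\max_Lg_j<\log r$ for some $j$. Apply (7) to $\mathcal F\mu\in I_n$, using $\|\mathcal F\mu\|_{\Omega_j}\le M\|\mu\|$. ∎

The next estimate takes the place of the Bernstein–Walsh inequality.

**Proposition 6.** Let $0<s<r<1$. There are a compact set $L\subset\Omega(r)$ and a constant $M$ such that
$$|\langle q,F\rangle|\le Ms^{-n}\|q\|_K\|F\|_L$$
for all $n\ge0$, $q\in P_n$ and $F\in\mathcal O(\Omega(r))$.

*Proof.* Choose $t\in(s,r)$ and $\varepsilon>0$ with $e^\varepsilon t^{-1-\varepsilon}\le s^{-1}$. By Proposition 4 there is $\chi\in C_c^\infty(\Omega(r))$ equal to $1$ near $\{g\le\log t\}$. Put $L=\operatorname{supp}\chi$ and $m=(1+\varepsilon)n$.

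Hörmander's theorem [H, Theorem 4.4.2], applied on the pseudoconvex domain $\Omega$ with the psh weight $2mg$, gives $u$ with $\bar\partial u=F\bar\partial\chi$ and
$$\int_\Omega\frac{|u|^2e^{-2mg}}{(1+|\zeta|^2)^2}\le\int_\Omega|F\bar\partial\chi|^2e^{-2mg}\le Mt^{-2m}\|F\|_L^2.\tag{8}$$
Near $0$, the function $u$ is holomorphic and $g\le\psi+O(1)$. By Lemma 2(c), $u\in I_n$ for $n\ge n_0$. Hence $\tilde F=\chi F-u$ is holomorphic on all of $\Omega$ and
$$\langle q,F\rangle=\langle q,\tilde F\rangle\qquad(q\in P_n).$$

Let $U=\{V_K<\varepsilon/b\}$, and let $L'\subset\Omega$ be the compact set supplied by (5) for this $U$. By (3), $\|q\|_U\le e^{\varepsilon n}\|q\|_K$. Since $g\le0$, (8) and the mean value inequality give $\|\tilde F\|_{L'}\le Mt^{-m}\|F\|_L$. Now (5) proves the estimate for $n\ge n_0$.

The remaining finitely many $n$ follow from Cauchy's estimates, since $L$ is a neighbourhood of $0$ and $\|\cdot\|_K$ is a norm on $P_{n_0}$. ∎

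## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Let $W(z)$ be the supremum in the statement. By Proposition 3, $W(z)$ is finite and $\liminf\frac1n\log\Phi_n(z)\ge W(z)$.

Let $0<s<r<e^{-W(z)}$. The hyperplane $\{\zeta:z\cdot\zeta=1\}$ misses $\Omega(r)$, so $k(z,\cdot)\in\mathcal O(\Omega(r))$. Proposition 6 gives
$$|q(z)|=|\langle q,k(z,\cdot)\rangle|\le M_zs^{-n}\|q\|_K\qquad(q\in P_n).$$
Letting $s\uparrow e^{-W(z)}$ yields $\limsup\frac1n\log\Phi_n(z)\le W(z)$. By Lemma 1, the convergence is locally uniform and the limit is continuous. ∎

Convergence and continuity are exactly the hypotheses on $K$ assumed in [LW, §4]. So for $C=C_p$ and every nonpluripolar $\mathbb C$-convex $K$, their theorem that normalized zero currents of random polynomials converge almost surely to $dd^cV_{C,K}$ now applies.

**Proof of Theorem B.** By Hahn–Banach,
$$\inf_{q\in P_n}\|f-q\|_K=\sup\Big\{\Big|\int f\,d\mu\Big|:\|\mu\|\le1,\ \mu\perp P_n\Big\}.\tag{9}$$

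(a) If $f$ has the stated representation, then $\int f\,d\mu=\int\mathcal F\mu\,d\sigma$. Lemma 5 and (9) give $\rho_C(f)<r$.

Conversely, suppose $\rho_C(f)<s'<s<r$. Taking differences of best approximants, write $f=\sum_{n\ge0}q_n$ on $K$, with $q_n\in P_n$ and $\|q_n\|_K\le M(s')^n$. By Proposition 6, the series
$$\Lambda(F)=\sum_n\langle q_n,F\rangle$$
converges for $F\in\mathcal O(\Omega(r))$, and $|\Lambda(F)|\le M\|F\|_L$. By Hahn–Banach, $\Lambda$ is represented by a measure $\sigma$ on $L$. Taking $F=k(z,\cdot)$ with $z\in K$ gives the representation.

(b) Part (a) with $\sigma=\delta_\zeta$ gives $\rho_C(f)\le e^{g(\zeta)}$. Suppose $\rho_C(f)<r<1$, and take $\sigma$ from (a). The identity $k(z,\zeta)=\int k(z,\eta)\,d\sigma(\eta)$ holds on the connected nonpluripolar set $K$, and hence on a neighbourhood of $K$.

Applying analytic functionals and using surjectivity of $\mathcal F$, we get $F(\zeta)=\int F\,d\sigma$ for all $F\in\mathcal O(\Omega)$. Applied to the powers of $F$, this gives $|F(\zeta)|\le\|F\|_{\operatorname{supp}\sigma}$. Holomorphic and psh hulls coincide in a pseudoconvex domain [H, Theorem 4.3.4]. Therefore $g(\zeta)\le\max_{\operatorname{supp}\sigma}g<\log r$, which proves (b).

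(c) The set $D^*$ is compact in $\Omega$. Let $\max_{D^*}e^g<r<1$. Exhaust $D$ by increasing convex compact sets $K_i$ containing $K$ in their interiors. The compact sets $(\operatorname{int}K_i)^*$ decrease to $D^*$, so $K_i^*\subset\Omega(r)$ for some $i$.

Let $f\in\mathcal O(D)$. Apply (4) to $K_i$, with $K_i\subset U\Subset D$. It gives a compact set $L\subset\Omega(r)$ such that $|\int f\,d\mu|\le M\|\mathcal F\mu\|_L$ for every measure $\mu$ on $K$. Lemma 5 and (9) give $\rho_C(f)<r$. This proves the upper bound. By (b), it is attained by $k(\cdot,\zeta)$, where $\zeta$ maximizes $g$ on $D^*$. ∎

## 5. Proof of Theorem C

Now $K$ is convex. Write $N=N_n$, so that $N\sim\operatorname{vol}(C)\,n^d$. For a real Lipschitz function $v$ on $K$, put
$$\mathcal L_n(v)=\frac1{nN}\log\max_{x\in K^N}|\Delta_n(x)|\,e^{-n\sum_iv(x_i)}.$$
We show that $\mathcal L_n(v)$ converges for convex $v$. A uniform bound on second derivatives then yields equidistribution.

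### Step 1. Passage to Gram determinants

Let $\lambda$ be normalized Lebesgue measure on $K$ in its real affine hull. We claim that
$$\|qe^{-nv}\|_K\le M_v\,n^{3d}\,\|qe^{-nv}\|_{L^2(\lambda)}\qquad(\deg q\le bn).\tag{10}$$

Suppose $|q|$ attains its maximum on $K$ at $x$. Markov's inequality on segments gives $|q|\ge\frac12\|q\|_K$ on $x+(2bn)^{-2}(K-x)$. Hence $\|q\|_K\le Mn^{2d}\|q\|_{L^2(\lambda)}$. Now take any $x\in K$ and apply this to $y\mapsto q(x+(y-x)/n)$. Since $nv$ has bounded oscillation on $x+(K-x)/n$, we obtain (10).

Let $G_n(v)$ be the Gram determinant of the monomials of $P_n$ in $L^2(e^{-2nv}\lambda)$. Then
$$N!\,G_n(v)=\int_{K^N}|\Delta_n|^2e^{-2n\sum v(x_i)}\,d\lambda^N.$$
Applying (10) in each of the $N$ variables gives
$$\frac1{2nN}\log G_n(v)=\mathcal L_n(v)+o(1).\tag{11}$$

### Step 2. Convergence for convex weights

**Lemma 7.** Let $A$ be subadditive on the lattice points of an open convex cone $\Gamma\not\ni0$, with $|A(y)|\le M|y|$. If $y_n$ are lattice points and $y_n/n\to y\in\Gamma$, then $A(y_n)/n$ converges.

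*Proof.* Fix $0<\varepsilon<1$. For large $m$, the point $y'=y-(1-\varepsilon)y_m/m$ lies in $\Gamma$ and satisfies $|y'|\le2\varepsilon|y|$. With $l=\lfloor(1-\varepsilon)n/m\rfloor$, we have $(y_n-ly_m)/n\to y'$. Thus $y_n-ly_m\in\Gamma$ for large $n$, and subadditivity gives
$$\limsup_nA(y_n)/n\le(1-\varepsilon)A(y_m)/m+2M\varepsilon|y|.$$
Take the lower limit in $m$, then let $\varepsilon\to0$. ∎

Let $v$ be convex and Lipschitz. Let $\prec$ be the graded lexicographic order, and put $e_{n,\alpha}=n^{|\alpha|}z^\alpha/\alpha!$. Using the norm $\|qe^{-nv}\|_K$, define
$$t_n(\alpha)=\operatorname{dist}\big(e_{n,\alpha},\ \operatorname{span}\{z^\beta:\beta\prec\alpha\}\big),$$
$$t'_n(\alpha)=\operatorname{dist}\big(e_{n,\alpha},\ P_n+\operatorname{span}\{z^\beta:\beta\prec\alpha\}\big)\qquad(\nu(\alpha)>n).$$
We claim that both are supermultiplicative in $(n,\alpha)$.

For a measure $\mu$ on $K$, put
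$$E_n\mu(\zeta)=\int e^{nz\cdot\zeta}\,d\mu(z)=\sum_\alpha\Big(\int e_{n,\alpha}\,d\mu\Big)\zeta^\alpha,\qquad\|\mu\|_n=\int e^{nv}\,d|\mu|.$$
By Hahn–Banach, $1/t_n(\alpha)$ is the minimum of $\|\mu\|_n$ subject to
$$E_n\mu=\zeta^\alpha+\text{terms with exponents}\succ\alpha.$$
For $1/t_n'(\alpha)$ we add the constraint $E_n\mu\in I_n$.

Given measures $\mu$ and $\mu'$, let $\mu''$ be the image of $\mu\otimes\mu'$ under $(x,y)\mapsto(nx+my)/(n+m)$. By convexity of $K$ and $v$, it is a measure on $K$, and
$$E_{n+m}\mu''=E_n\mu\cdot E_m\mu',\qquad\|\mu''\|_{n+m}\le\|\mu\|_n\|\mu'\|_m.$$
Since $\prec$ respects addition and $I_nI_m\subset I_{n+m}$, the claim follows.

For $|\alpha|\le bn$, both distances lie between $e^{-Mn}$ and $e^{Mn}$. Indeed, $b^{-bn}\le n^{|\alpha|}/\alpha!\le e^{dn}$. Moreover, by (3) and Cauchy's estimates, each coefficient of a polynomial $q$ of degree at most $bn$ is bounded by $e^{Mn}\|qe^{-nv}\|_K$.

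Apply Lemma 7 to $-\log t_n(\alpha)$ on the cone
$$\Gamma=\{(s,x):x_j>0\text{ for all }j,\ \textstyle\sum x_j<bs\},$$
and to $-\log t'_n(\alpha)$ on the convex cone $\Gamma\cap\{\nu(x)>s\}$. In both cases take $y_n=(n,\lfloor nx\rfloor)$. Dominated convergence in $x$ shows that
$$\frac1{n^{d+1}}\sum_{|\alpha|\le bn}\log t_n(\alpha)\qquad\text{and}\qquad\frac1{n^{d+1}}\sum_{|\alpha|\le bn,\ \nu(\alpha)>n}\log t_n'(\alpha)\tag{12}$$
have finite limits.

Compute the Gram determinant of $\{e_{n,\alpha}:|\alpha|\le bn\}$ by Gram–Schmidt in two ways. First use the order $\prec$. Then list the monomials of $P_n$ first, followed by the rest in the order $\prec$. By (10), replacing $L^2$ distances by uniform distances changes each logarithm by $O(\log n)$. Equating the two results gives
$$\tfrac12\log G_n(v)=\sum_{|\alpha|\le bn}\log t_n(\alpha)-\sum_{\substack{|\alpha|\le bn\\ \nu(\alpha)>n}}\log t'_n(\alpha)-\sum_{\nu(\alpha)\le n}\log\frac{n^{|\alpha|}}{\alpha!}+O(n^d\log n).$$
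By Stirling's formula, the last sum divided by $n^{d+1}$ tends to $\int_C\sum_jx_j(1-\log x_j)\,dx$.

Together with (11) and (12), this proves that $\mathcal L(v)=\lim\mathcal L_n(v)$ exists and is finite for every convex Lipschitz $v$. The case $v=0$ is the first assertion of Theorem C.

### Step 3. A uniform bound on second derivatives

Let $v$ be any real Lipschitz function, and put $f_n(t)=\frac1{2nN}\log G_n(tv)$ for $t\in\mathbb R$. Let $\lambda_t=e^{-2ntv}\lambda$. Let $\Pi$ be the orthogonal projection of $L^2(\lambda_t)$ onto $P_n$, with kernel $\Pi(x,y)$. Differentiating the determinant gives
$$f_n'(t)=-\frac1N\operatorname{tr}(\Pi v\Pi),\qquad f_n''(t)=\frac{2n}N\|(1-\Pi)v\Pi\|_{HS}^2,\tag{13}$$
where $HS$ denotes the Hilbert–Schmidt norm.

For every bounded complex function $\varphi$, the reproducing property gives
$$\|(1-\Pi)\varphi\Pi\|_{HS}^2=\frac12\iint|\varphi(x)-\varphi(y)|^2|\Pi(x,y)|^2\,d\lambda_t(x)\,d\lambda_t(y).$$
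Consequently
$$\|(1-\Pi)v\Pi\|^2_{HS}\le\operatorname{Lip}(v)^2\sum_j\|(1-\Pi)z_j\Pi\|_{HS}^2.$$

The operator $(1-\Pi)z_j\Pi$ has norm at most $\max_K|z_j|$. Its rank is at most the number of monomials $z^\alpha\in P_n$ with $z_jz^\alpha\notin P_n$. There is at most one such $\alpha$ on each line parallel to the $j$th axis, so the rank is at most $(bn+1)^{d-1}$. Since $N\asymp n^d$, we get $0\le f_n''\le M$ uniformly in $n$ and $t$.

Let $\beta_n$ be the probability measure $N^{-1}S_n^\lambda\lambda$. We have proved
$$\Big|f_n(t)-f_n(0)+t\int v\,d\beta_n\Big|\le Mt^2.\tag{14}$$

### Step 4. Equidistribution

If $v$ is convex and Lipschitz, then $f_n(t)$ converges for every $t\ge0$ by Step 2. By (14), the upper and lower limits of $\int v\,d\beta_n$ differ by at most $2Mt$ for every $t>0$. So these integrals converge.

Differences of convex Lipschitz functions include all real polynomials in $z,\bar z$, and are therefore uniformly dense in the real continuous functions on $K$. Thus $\beta_n$ converges weakly to a probability measure $\mu_{C,K}$. It is characterized by
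$$\int v\,d\mu_{C,K}=-\frac{d}{dt}\Big|_{t=0^+}\mathcal L(tv)\qquad(v\text{ convex and Lipschitz}).$$

Let $\mu_n$ be the measures in either (a) or (b). We claim that, for fixed Lipschitz $v$ and fixed real $t$,
$$\mathcal L_n(tv)\ge\mathcal L_n(0)-t\int v\,d\mu_n-o(1).\tag{15}$$
In case (a), evaluate the weighted determinant at $x^{(n)}$.

In case (b), define $\tilde f_n$ like $f_n$, with $\tau$ in place of $\lambda$. The integral formula in Step 1 gives $\tilde f_n(t)\le\mathcal L_n(tv)$. The Bernstein–Markov property gives $\tilde f_n(0)=\mathcal L_n(0)+o(1)$. By (13), $\tilde f_n$ is convex and $\tilde f_n'(0)=-\int v\,d\mu_n$. These facts imply (15).

Combining (11), (14) and (15), we get
$$t\Big(\int v\,d\beta_n-\int v\,d\mu_n\Big)\le Mt^2+o(1).$$
Let $n\to\infty$, divide by $|t|$, and let $t\to0$ from each side. This gives $\mu_n\to\mu_{C,K}$. ∎

## 6. Proof of Theorem D

### Parts 1 and 3, and part 4 for the ball

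By averaging over the torus, each monomial term of a polynomial has norm on $\mathbb B$ at most that of the polynomial. Also $\|z^\alpha\|_{\mathbb B}=\prod(\alpha_j/|\alpha|)^{\alpha_j/2}$. Put
$$\ell_z(\alpha)=\sum_j\alpha_j\log|z_j|-\frac12\sum_j\alpha_j\log\frac{\alpha_j}{|\alpha|}.$$
Then $\Phi_n(z)$ lies between $\max_{\alpha\in nC\cap\mathbb N^d}e^{\ell_z(\alpha)}$ and $N_n$ times this maximum.

The function $\ell_z$ is homogeneous. It is continuous on the face $\{\alpha:\alpha_j=0\text{ whenever }z_j=0\}$ and equals $-\infty$ elsewhere. Approximating $n\alpha$ by $\lfloor n\alpha\rfloor$ gives, for every concave body,
$$V_{C,\mathbb B}(z)=\max_{\alpha\in C}\ell_z(\alpha).\tag{16}$$
For $d=2$, the tangent triangles are concave bodies, and their union is $C_p$ minus the points $(1,0)$ and $(0,1)$. So (16) proves part 4 for the ball.

Let $\xi=(1,\dots,1)/\sqrt d$. For $\alpha=s\theta$ with $|\theta|=1$,
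$$\ell_{e^t\xi}(\alpha)=s\Big(t-\tfrac12\sum_j\theta_j\log(d\theta_j)\Big).$$
The sum is nonnegative and vanishes only at $\theta=(1/d,\dots,1/d)$. Since $s$ ranges over $[0,1/\nu(\theta)]$, we obtain
$$\lim_{t\downarrow0}\frac{V_{C_p,\mathbb B}(e^t\xi)}t=\frac1{\nu(1/d,\dots,1/d)}=d^{1-1/p}.\tag{17}$$
This proves part 3.

The polynomial $q(z)=z\cdot\xi$ has $C_p$-degree $1$, norm $1$ on $\mathbb B$, and $\log|q(e^t\xi)|=t$. Since $d^{1-1/p}<1$, part 1 follows.

### Part 2

Take
$$C=\big([0,2]\times[0,\tfrac12]\big)\cup\big([1,3]\times[\tfrac12,1]\big),\qquad K=\{|z-2|\le1,\ |w|\le1\}.$$
The set $C$ is the closure of a connected open set and $\frac12\Sigma\subset C\subset4\Sigma$, as required in [LW]. Consider points with $|z|<1$ and $|w|<1$.

For even $n$, the polynomial $(z-2)^{3n}w^{n/2}$ belongs to $P_n$. Hence
$$\Phi_n(z,w)\ge|z-2|^{3n}|w|^{n/2}.$$

For odd $n$, let $q=\sum_{j=0}^nq_j(z)w^j\in P_n$ have $\|q\|_K\le1$. Then $|q_j|\le1$ on the disc $|z-2|\le1$. If $j<n/2$, then $\deg q_j\le2n$. If $j>n/2$, then $q_j=z^n\tilde q_j$, where $\deg\tilde q_j\le2n$ and $|\tilde q_j|\le1$ on that disc. In both cases $|q_j(z)|\le|z-2|^{2n}$ for $|z|<1$. Hence
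$$\Phi_n(z,w)\le(n+1)|z-2|^{2n}.$$

So $\frac1n\log\Phi_n$ diverges on the nonempty open set $\{|z|<1,\ |w|<1,\ |z-2|^2|w|>1\}$.

### Part 4 for an ellipsoid

Let $\nu$ be the $\ell^p$ gauge on $\mathbb R_+^2$, and define $a>0$ by $\nu(a,3a)=1$. Strict concavity of $x^p$ gives $\nu(2a,2a)>1$, that is, $4a>2^{1-1/p}$. By (17), we can fix $t>0$ with
$$V_{C_p,\mathbb B}(e^t\xi)<4at.\tag{18}$$
For $0<\varepsilon<1$, introduce coordinates $X,Y$ by $z=X+\varepsilon Y$ and $w=X-\varepsilon Y$. Let $K_\varepsilon=\{|X|^2+|Y|^2\le1\}$, and let $Z_\varepsilon$ be the point $X=Y=e^t/\sqrt2$.

*Upper bound for triangles.* Let $T\subset C_p$ be a tangent triangle. By symmetry, assume its larger intercept is on the axis of $z$-exponents. Substituting $w=z-2\varepsilon Y$ shows that every element of $\operatorname{Poly}(nT)$ also lies in $\operatorname{Poly}(nT)\subset\operatorname{Poly}(nC_p)$ as a polynomial in $(z,Y)$.

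In the coordinates $(z,Y)$, the set $K_\varepsilon$ contains $(1+\varepsilon)^{-1}\mathbb B$. Both coordinates of $Z_\varepsilon$ have modulus at most $(1+\varepsilon)e^t/\sqrt2$. Since (16) increases with each modulus,
$$\sup_TV_{T,K_\varepsilon}(Z_\varepsilon)\le V_{C_p,\mathbb B}\big((1+\varepsilon)^2e^t\xi\big).\tag{19}$$

*Lower bound for $C_p$.* We use the following fact. For any set $J$ of $m+1$ nonnegative integers, the span of $\{x^j:j\in J\}$ contains a polynomial $(x-1)^mR(x)$, where $R\ne0$ has nonnegative coefficients.

Indeed, $\det(x_l^j)_{0\le l\le m,\,j\in J}$ is, up to sign, the Vandermonde product times a Schur polynomial, and Schur polynomials have nonnegative coefficients. Divide by the Vandermonde factors not involving $x_0$, then set $x_1=\dots=x_m=1$.

Let $i=\lfloor na\rfloor\ge1$. By concavity and symmetry of $\nu$, we have $z^jw^{4i-j}\in P_n$ whenever $0\le j\le i$ or $3i\le j\le4i$. Choose $2i+1$ of these exponents, apply the fact above, and homogenize. This gives
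$$q=Y^{2i}R(z,w)\in P_n,$$
where $R$ is homogeneous of degree $2i$, has nonnegative coefficients, and is normalized by $R(1,1)=1$. Therefore
$$\|q\|_{K_\varepsilon}\le\max_{K_\varepsilon}\big(|Y|(|X|+\varepsilon)\big)^{2i}\le(\tfrac12+\varepsilon)^{2i},\qquad q(Z_\varepsilon)\ge\big(\tfrac12(1-\varepsilon)e^{2t}\big)^{2i}.$$
It follows that
$$V_{C_p,K_\varepsilon}(Z_\varepsilon)\ge4at+2a\log\frac{1-\varepsilon}{1+2\varepsilon}.$$
By (18), (19) and continuity of $V_{C_p,\mathbb B}$, this exceeds $\sup_TV_{T,K_\varepsilon}(Z_\varepsilon)$ for small $\varepsilon$. ∎
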